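\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kn}{{\mathcal K}^n}
\newcommand{\Ln}{{\mathcal L}^n}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\sur}{\mathrm{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\trans}{\intercal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Intrinsic volumes, minimal determinants and successive minima}
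\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1995 Schnell conjectured an upper bound on the product of the last $n-i$ successive minima of a convex body in $\R^n$, with respect to an arbitrary lattice, in terms of its $i$-th intrinsic volume and its volume. We prove the conjecture for the surface area, $i=n-1$, and we disprove it in general: the best possible constant is $k^{\Theta(k)}$ as $k=\min\{i,n-i\}$ tends to infinity. We also extend Hadwiger's inequality between volume and surface area of lattice point free convex bodies to all lattices, with the optimal constant.
\end{abstract}

\maketitle

\section{Introduction}
For $n\geq 2$ let $\Kn$ denote the family of convex bodies in $\R^n$ with non-empty interior, and let $\Ln$ denote the family of lattices of rank $n$ in $\R^n$. We write $\V_i(K)$ for the $i$-th intrinsic volume of $K\in\Kn$. Thus $\V_n(K)=\vol(K)$ is the volume and $2\V_{n-1}(K)=\sur(K)$ is the surface area. For $\Lambda\in\Ln$ the minimal determinant $\D_i(\Lambda)$ is the smallest determinant of a sublattice of rank $i$, with $\D_0(\Lambda)=1$. The successive minima of $K$ are taken with respect to its central symmetral, i.e.,
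\begin{equation*}
 \lambda_l=\lambda_l(K,\Lambda)=\min\left\{\lambda>0:\dim\left(\tfrac{\lambda}{2}(K-K)\cap\Lambda\right)\geq l\right\},\quad 1\leq l\leq n.
\end{equation*}
Their basic relation to the volume is the following (cf.~\cite[Section 9]{GL}, \cite[Section 3]{AH}).

\begin{theorem}[Minkowski, 1896]\label{thm:minkowski}
Let $K\in\Kn$ and $\Lambda\in\Ln$. Then
\begin{equation*}
 \frac{\lambda_1}{2}\cdots\frac{\lambda_n}{2}\;\frac{\vol(K)}{\det\Lambda}\leq 1.
\end{equation*}
\end{theorem}

In 1990 Henk \cite{Henk} showed that for $\Lambda=\Z^n$ the first $i$ minima can be traded for the $i$-th intrinsic volume. His proof uses the coordinate subspaces, which have no substitute in a general lattice. Schnell \cite{Schnell95} obtained inequalities for arbitrary lattices with additional factors, and he proposed the following exact analogue.

\begin{conjecture}[Schnell, 1995]\label{conj:schnell}
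Let $K\in\Kn$, $\Lambda\in\Ln$ and $1\leq i\leq n-1$. Then
\begin{equation*}
 \frac{\lambda_{i+1}}{2}\cdots\frac{\lambda_n}{2}\;\frac{\vol(K)}{\det\Lambda}<\frac{\V_i(K)}{\D_i(\Lambda)}.
\end{equation*}
\end{conjecture}

Schnell considered $0$-symmetric bodies. The form above is that of the survey by Aliev and Henk \cite[Section 3]{AH}, where the problem is listed as open. The case $i=1$ is an easy consequence of Theorem \ref{thm:minkowski} (see \eqref{eq:easy}). Our first result settles the opposite end of the range.

\begin{theorem}\label{thm:surface}
Let $K\in\Kn$ and $\Lambda\in\Ln$. Then
\begin{equation*}
 \lambda_n(K,\Lambda)\,\frac{\vol(K)}{\det\Lambda}<\frac{\sur(K)}{\D_{n-1}(\Lambda)},
\end{equation*}
and for no lattice can the right hand side be multiplied by a constant less than $1$.
\end{theorem}

In particular, Conjecture \ref{conj:schnell} is true for $n\leq 3$. In the middle of the range the picture is quite different. Let $q_i(K,\Lambda)$ be the left hand side in Conjecture \ref{conj:schnell} divided by the right hand side, and let
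\begin{equation*}
 c(n,i)=\sup\{q_i(K,\Lambda):K\in\Kn,\ \Lambda\in\Ln\}.
\end{equation*}
The conjecture predicts $c(n,i)=1$.

\begin{theorem}\label{thm:constant}
Let $1\leq i\leq n-1$ and $k=\min\{i,n-i\}$. Then
\begin{equation*}
 \left(\frac{k}{10^5}\right)^{k/4}\leq c(n,i)\leq(\pi k)^k,
\end{equation*}
and the lower bound already holds for $0$-symmetric bodies. Hence Conjecture \ref{conj:schnell} is false whenever $k>10^5$.
\end{theorem}

So the conjectured inequality holds up to a constant which depends on $k$ but not on the dimension, and this constant has to grow faster than exponentially.

Theorem \ref{thm:surface} has an inhomogeneous companion. Hadwiger \cite{Hadwiger} proved $\vol(K)<\sur(K)/2$ for convex bodies containing no point of $\Z^n$, and Bokowski, Hadwiger and Wills \cite{BHW} extended this to $\#(K\cap\Z^n)>\vol(K)-\sur(K)/2$. Schnell and Wills \cite{SW} found the corresponding inequality for arbitrary lattices in the plane. In higher dimensions Schnell \cite{Schnell92} obtained it with a factor growing with $n$ in front of the surface area (see also \cite{GW}). In Hadwiger's inequality no such factor is needed.

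\begin{theorem}\label{thm:hollow}
Let $K\in\Kn$ and $\Lambda\in\Ln$ with $\inter(K)\cap\Lambda=\emptyset$. Then
\begin{equation*}
 \frac{\vol(K)}{\det\Lambda}<\frac12\,\frac{\sur(K)}{\D_{n-1}(\Lambda)},
\end{equation*}
and the constant $1/2$ is best possible for every lattice.
\end{theorem}

Let $\mu(K,\Lambda)=\min\{\mu>0:\mu K+\Lambda=\R^n\}$ be the covering radius. Since some translate of $\mu(K,\Lambda)K$ has no interior lattice point, we get

\begin{corollary}\label{cor:covering}
Let $K\in\Kn$ and $\Lambda\in\Ln$. Then
\begin{equation*}
 \mu(K,\Lambda)<\frac12\,\frac{\sur(K)}{\vol(K)}\,\frac{\det\Lambda}{\D_{n-1}(\Lambda)}.
\end{equation*}
\end{corollary}

A related inequality appears in a paper of Henk, Sch\"urmann and Wills \cite{HSW}. For a $0$-symmetric lattice polytope $P$ with Ehrhart coefficients $\LE_i(P)$ they proved
\begin{equation}\label{eq:hsw}
 \frac{\LE_{n-1}(P)}{\LE_n(P)}\leq\frac12(\lambda_1+\dots+\lambda_n).
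\end{equation}
The left hand side is a quotient of a surface area and a volume. They estimate it by means of cells lying over the facets, whose parallel sections are compared with the facet, and by sorting dual vectors along the flag of subspaces given by the successive minima. The same flag appears when we estimate such a quotient from below. Their volume inequality for pyramids only works in the other direction. We use the spectral gap of a flat torus, which we reach through a test function of P\'olya \cite{Polya}.

There is no general converse of \eqref{eq:hsw} \cite[Remark 3.2]{HSW}. Our results give one as soon as the facet normals are short. Here $\Lambda^*$ denotes the dual lattice.

\begin{corollary}\label{cor:ehrhart}
Let $P\in\Kn$ be a polytope with vertices in $\Lambda$ whose primitive facet normals in $\Lambda^*$ have length at most $\kappa\,\D_1(\Lambda^*)$. Then
\begin{equation*}
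 \frac{\LE_{n-1}(P)}{\LE_n(P)}>\frac1\kappa\,\max\left\{\frac{\lambda_n(P,\Lambda)}{2},\ \mu(P,\Lambda)\right\}.
\end{equation*}
\end{corollary}

Section 2 collects the facts and examples we need. Theorems \ref{thm:surface} and \ref{thm:hollow} and Corollary \ref{cor:ehrhart} are proved in Section 3, and Theorem \ref{thm:constant} in Section 4. The last section lists the questions which we could not answer.

\section{Basic facts and examples}
We write $x\cdot y$ for the inner product, $|x|$ for the Euclidean norm, $X|E$ for the orthogonal projection of a set $X$ onto a subspace $E$, and $|x_1\wedge\dots\wedge x_j|$ for the $j$-dimensional volume of the parallelotope spanned by $x_1,\dots,x_j$. The volume of the $j$-dimensional unit ball $B^j$ is $\omega_j=\pi^{j/2}/\Gamma(j/2+1)$. The inclusions $B^{j+l}\subset B^j\times B^l\subset\sqrt2\,B^{j+l}$ and the estimate $\Gamma(x+1)\geq(x/e)^x$ give
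\begin{equation}\label{eq:omega}
 \omega_{j+l}\leq\omega_j\omega_l,\qquad j!\,\omega_j^2=\pi^j\frac{\omega_j^2}{\omega_{2j}}\leq(2\pi)^j,\qquad\omega_j\leq\left(\frac{2\pi e}{j}\right)^{j/2}.
\end{equation}

Minimal determinants obey the duality \cite{Schnell92}
\begin{equation}\label{eq:duality}
 \D_{n-j}(\Lambda)=\det\Lambda\cdot\D_j(\Lambda^*).
\end{equation}
In particular, $\D_{n-1}(\Lambda)/\det\Lambda=\D_1(\Lambda^*)$ is the length of a shortest non-zero vector of $\Lambda^*$.

Given $K$ and $\Lambda$ we fix linearly independent $z_l\in\frac{\lambda_l}{2}(K-K)\cap\Lambda$, $1\leq l\leq n$, and we set $L_l=\lin\{z_1,\dots,z_l\}$, $L_0=\{0\}$. By the definition of the successive minima,
\begin{equation}\label{eq:flag}
 \inter\left(\tfrac{\lambda_l}{2}(K-K)\right)\cap\Lambda\subset L_{l-1},\quad 1\leq l\leq n.
\end{equation}
The body $K$ contains a translate of each segment $[0,2z_l/\lambda_l]$, and by convexity it contains a translate of $\frac1i\sum_{l\leq i}[0,2z_l/\lambda_l]$. Hence
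\begin{equation*}
 \V_i(K)>i^{-i}\,\D_i(\Lambda)\prod_{l\leq i}\frac{2}{\lambda_l},\quad 1\leq i\leq n-1,
\end{equation*}
and Theorem \ref{thm:minkowski} yields
\begin{equation}\label{eq:easy}
 q_i(K,\Lambda)<i^i.
\end{equation}

For the following facts from convexity we refer to \cite{Schneider}. Kubota's formula reads
\begin{equation}\label{eq:kubota}
 \V_j(K)=\binom{n}{j}\frac{\omega_n}{\omega_j\omega_{n-j}}\int\vol_j(K|E)\dd E,
\end{equation}
where we integrate over all $j$-dimensional subspaces with respect to the invariant probability measure. Let $\sigma_K$ be the surface area measure of $K$ divided by $\vol(K)$. For a polytope it assigns to each outer unit facet normal the area of the facet divided by the volume. It is not concentrated on a great subsphere, and for a symmetric positive definite matrix $T$ we have
\begin{equation}\label{eq:transform}
 \frac{\sur(T^{-1}K)}{\vol(T^{-1}K)}=\int|T\nu|\dd\sigma_K(\nu).
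\end{equation}
The projection body of $K$, divided by $\vol(K)$, is the zonoid $Z_K$ with support function
\begin{equation*}
 h(y)=\frac12\int|y\cdot\nu|\dd\sigma_K(\nu)=|y|\,\frac{\vol_{n-1}(K|y^\perp)}{\vol(K)},
\end{equation*}
and its intrinsic volumes are
\begin{equation}\label{eq:zonoid}
 \V_j(Z_K)=\frac1{j!}\int\!\cdots\!\int|\nu_1\wedge\dots\wedge\nu_j|\dd\sigma_K(\nu_1)\cdots\dd\sigma_K(\nu_j).
\end{equation}

The extremal examples are cylinders. Let $v$ be a shortest non-zero vector of $\Lambda^*$, and let $C_t$ be the right cylinder of radius $t$ between the hyperplanes $v\cdot x=0$ and $v\cdot x=1$. A lattice vector $z$ with $v\cdot z\neq0$ has $|v\cdot z|\geq1$. Therefore
\begin{equation}\label{eq:cylinder}
 \inter(C_t)\cap\Lambda=\emptyset,\qquad\lambda_n(C_t,\Lambda)\geq2,\qquad\lim_{t\to\infty}\frac{\sur(C_t)}{\vol(C_t)}=2\,\D_1(\Lambda^*).
\end{equation}
Similarly, $q_i([-t,t]^i\times[-1,1]^{n-i},\Z^n)$ tends to $1$ as $t\to\infty$, and so $c(n,i)\geq1$. Cylinders also allow us to raise the dimension.

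\begin{lemma}\label{lem:lift}
For $1\leq i\leq n-1$ we have $c(n+1,i)\geq c(n,i)$ and $c(n+1,i+1)\geq c(n,i)$. The same holds if the suprema are restricted to $0$-symmetric bodies.
\end{lemma}
\begin{proof}
Let $K'=K\times[-t,t]$ and $\Lambda'=\Lambda\times s\Z$ with $s,t>0$. The successive minima of $K'$ are those of $K$ together with $s/t$, and for $1\leq m\leq n$ we have $\V_m(K')=\V_m(K)+2t\,\V_{m-1}(K)$. A sublattice of $\Lambda'$ of rank $m$ either lies in $\Lambda\times\{0\}$ or meets it in a lattice of rank $m-1$. Thus
\begin{equation*}
 \D_m(\Lambda')\geq\min\{\D_m(\Lambda),\,s\,\D_{m-1}(\Lambda)\}.
\end{equation*}
First fix $s\geq\D_i(\Lambda)/\D_{i-1}(\Lambda)$. For small $t$ the new minimum $s/t$ is the last one, and
\begin{equation*}
 q_i(K',\Lambda')\geq q_i(K,\Lambda)\,\frac{\V_i(K)}{\V_i(K)+2t\,\V_{i-1}(K)}.
\end{equation*}
Next fix $s\leq\D_{i+1}(\Lambda)/\D_i(\Lambda)$. For large $t$ the new minimum is the first one, and
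\begin{equation*}
 q_{i+1}(K',\Lambda')\geq q_i(K,\Lambda)\,\frac{2t\,\V_i(K)}{\V_{i+1}(K)+2t\,\V_i(K)}.
\end{equation*}
The claims follow as $t\to0$ and $t\to\infty$, respectively.
\end{proof}

\section{Successive minima and the surface area}
A polytope is cut into cells by assigning each point to a nearest facet. The section of such a cell at distance $\tau$ from its facet projects into the facet, and so all these sections together have area at most the surface area. The next lemma turns this observation, for an arbitrary convex body, into an estimate for a Rayleigh quotient. It is due to P\'olya \cite{Polya} in the plane and to Jo\'o and Stach\'o \cite{JS} in general. We include the short proof.

\begin{lemma}\label{lem:cells}
For $K\in\Kn$ there is a Lipschitz function $u:\R^n\to[0,1]$, positive exactly on $\inter(K)$, such that
\begin{equation}\label{eq:polya}
 \int|\nabla u|^2<\left(\frac{\pi}{2}\,\frac{\sur(K)}{\vol(K)}\right)^2\int u^2.
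\end{equation}
\end{lemma}
\begin{proof}
Let $d(x)$ be the distance of $x$ from $\R^n\setminus K$, and let $\rho=\max d$. For $0<\tau<\rho$ the set $K_\tau=\{d\geq\tau\}$ is a convex body with boundary $\{d=\tau\}$. Since $K_\tau+\tau B^n\subset K$, we have $\sur(K_\tau)<\sur(K)$. Put
\begin{equation*}
 m(t)=\int_0^t\sur(K_\tau)\dd\tau,\qquad u(x)=\sin\left(\frac{\pi}{2}\,\frac{m(d(x))}{\vol(K)}\right).
\end{equation*}
We have $|\nabla d|=1$ almost everywhere in $K$. By the coarea formula, $m(\rho)=\vol(K)$, and $m\circ d$ maps Lebesgue measure on $K$ to Lebesgue measure on $[0,\vol(K)]$. Hence $\int u^2=\int_K(1-u^2)=\vol(K)/2$. Almost everywhere in $K$,
\begin{equation*}
 |\nabla u|^2=\left(\frac{\pi}{2}\,\frac{\sur(K_{d(x)})}{\vol(K)}\right)^2(1-u^2),
\end{equation*}
and \eqref{eq:polya} follows by integration.
\end{proof}

For a discrete subgroup $\Gamma\subset\R^n$ we periodise $u$ in the form
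\begin{equation*}
 u_\Gamma(x)=\Big(\sum_{z\in\Gamma}u(x+z)^2\Big)^{1/2}.
\end{equation*}
The sum is locally finite. The function $u_\Gamma$ is locally Lipschitz and $\Gamma$-periodic, and it is positive exactly on $\inter(K)+\Gamma$. Its gradient vanishes almost everywhere on $\{u_\Gamma=0\}$, and the Cauchy--Schwarz inequality gives $|\nabla u_\Gamma(x)|^2\leq\sum_z|\nabla u(x+z)|^2$ almost everywhere. Thus $\int_{\R^n/\Gamma}u_\Gamma^2=\int u^2$ and
\begin{equation}\label{eq:periodic}
 \int_{\R^n/\Gamma}|\nabla u_\Gamma|^2<\left(\frac{\pi}{2}\,\frac{\sur(K)}{\vol(K)}\right)^2\int_{\R^n/\Gamma}u_\Gamma^2,
\end{equation}
no matter how often the translates of $K$ overlap.

\begin{lemma}\label{lem:twist}
Let $K\in\Kn$ and $\Lambda\in\Ln$, and let $L$ be a linear subspace with $\inter(K-K)\cap\Lambda\subset L$. Then for every $\theta\in L^\perp$
\begin{equation*}
 \frac{\sur(K)}{\vol(K)}>4\,\dist(\theta,\Lambda^*).
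\end{equation*}
\end{lemma}
\begin{proof}
Let $\Gamma=\Lambda\cap L$ and
\begin{equation*}
 w(x)=\sum_{z\in\Lambda/\Gamma}u_\Gamma(x+z)\,e^{2\pi\imath\,\theta\cdot(x+z)}.
\end{equation*}
Since $\theta$ is orthogonal to $\Gamma$, each term depends only on the coset of $z$. The sum is locally finite, and $w$ is Lipschitz and $\Lambda$-periodic. If $u_\Gamma(x+z)$ and $u_\Gamma(x+z')$ are both positive, then $z-z'\in\inter(K-K)+\Gamma$, which by assumption forces $z-z'\in\Gamma$. So at every point at most one term is non-zero, and we obtain
\begin{equation*}
 \int_{\R^n/\Lambda}|w|^2=\int_{\R^n/\Gamma}u_\Gamma^2,\qquad
 \int_{\R^n/\Lambda}|\nabla w-2\pi\imath\,w\,\theta|^2=\int_{\R^n/\Gamma}|\nabla u_\Gamma|^2.
\end{equation*}
Write $w=\sum_{v\in\Lambda^*}c_ve^{2\pi\imath\,v\cdot x}$. By Parseval's identity the quotient of the second integral by the first one is
\begin{equation*}
 4\pi^2\,\frac{\sum_v|v-\theta|^2|c_v|^2}{\sum_v|c_v|^2}\geq4\pi^2\,\dist(\theta,\Lambda^*)^2.
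\end{equation*}
Comparison with \eqref{eq:periodic} proves the lemma.
\end{proof}

Now we go through the flag $L_{n-1}^\perp\subset L_{n-2}^\perp\subset\cdots$. Each step produces one more short dual vector.

\begin{proposition}\label{prop:flag}
Let $K\in\Kn$, $\Lambda\in\Ln$ and $1\leq j\leq n$. Then
\begin{equation*}
 \lambda_{n-j+1}\cdots\lambda_n\;\D_j(\Lambda^*)<\left(\frac{\sur(K)}{\vol(K)}\right)^j.
\end{equation*}
\end{proposition}
\begin{proof}
We choose $v_1,\dots,v_j\in\Lambda^*$ as in Korkine--Zolotarev reduction. Given $W_{r-1}=\lin\{v_1,\dots,v_{r-1}\}$, where $W_0=\{0\}$, let $v_r$ project onto a shortest non-zero vector of the lattice $\Lambda^*|W_{r-1}^\perp$, and let $\beta_r$ be the length of this projection. Then
\begin{equation}\label{eq:gram}
 \D_j(\Lambda^*)\leq|v_1\wedge\dots\wedge v_j|=\beta_1\cdots\beta_j.
\end{equation}
Fix $r\leq j$ and put $l=n+1-r$. The subspace $L_{l-1}^\perp$ has dimension $r$, so it is not contained in $W_{r-1}$. Hence it contains a vector $\theta$ whose projection onto $W_{r-1}^\perp$ has length $\beta_r/2$. This projection has distance at least $\beta_r/2$ from every point of $\Lambda^*|W_{r-1}^\perp$, and therefore $\dist(\theta,\Lambda^*)\geq\beta_r/2$. By \eqref{eq:flag} we may apply Lemma \ref{lem:twist} to the body $\frac{\lambda_l}{2}K$ and the subspace $L_{l-1}$. We get
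\begin{equation*}
 \lambda_{n+1-r}\,\beta_r<\frac{\sur(K)}{\vol(K)}.
\end{equation*}
It remains to multiply these inequalities for $1\leq r\leq j$ and to use \eqref{eq:gram}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
By \eqref{eq:duality} the inequality is the case $j=1$ of Proposition \ref{prop:flag}. The cylinders \eqref{eq:cylinder} show that it cannot be improved.
\end{proof}

In the inhomogeneous case we use the classical observation that a convex body and its reflection in a non-interior point do not overlap.

\begin{proof}[Proof of Theorem \ref{thm:hollow}]
Let $\Gamma=2\Lambda$. Suppose that $u_\Gamma(x)$ and $u_\Gamma(-x)$ are both positive. Then $x+2z$ and $-x+2z'$ lie in $\inter(K)$ for some $z,z'\in\Lambda$, and so does their midpoint $z+z'$. This is excluded. Hence the $\Gamma$-periodic function $w(x)=u_\Gamma(x)-u_\Gamma(-x)$ satisfies
\begin{equation*}
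 \int_{\R^n/\Gamma}w^2=2\int_{\R^n/\Gamma}u_\Gamma^2,\qquad\int_{\R^n/\Gamma}|\nabla w|^2=2\int_{\R^n/\Gamma}|\nabla u_\Gamma|^2.
\end{equation*}
Being odd, $w$ has mean zero. Its Fourier series therefore only involves non-zero frequencies from $\Gamma^*=\frac12\Lambda^*$, and Parseval's identity gives
\begin{equation*}
 \int_{\R^n/\Gamma}|\nabla w|^2\geq\pi^2\,\D_1(\Lambda^*)^2\int_{\R^n/\Gamma}w^2.
\end{equation*}
Together with \eqref{eq:periodic} we find $\sur(K)/\vol(K)>2\,\D_1(\Lambda^*)$, which by \eqref{eq:duality} is the assertion. Optimality follows again from \eqref{eq:cylinder}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ehrhart}]
Let $F_1,\dots,F_m$ be the facets of $P$, with primitive normals $a_1,\dots,a_m\in\Lambda^*$. The lattice in the affine hull of $F_s$ has determinant $|a_s|\det\Lambda$. So Ehrhart's formula for the second coefficient (cf.~\cite[Section 2]{HSW}) gives
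\begin{equation*}
 \frac{\LE_{n-1}(P)}{\LE_n(P)}=\frac{1}{2\,\vol(P)}\sum_{s=1}^m\frac{\vol_{n-1}(F_s)}{|a_s|}\geq\frac{\sur(P)}{2\kappa\,\D_1(\Lambda^*)\,\vol(P)}.
\end{equation*}
Now apply Theorem \ref{thm:surface} and Corollary \ref{cor:covering}.
\end{proof}

\section{Bounds for the best constant}
Proposition \ref{prop:flag} contains the $j$-th power of $\sur(K)/\vol(K)$, which may be far larger than $\V_{n-j}(K)/\vol(K)$. Two lemmas close this gap after a suitable linear transformation. The first one adapts the covariogram proof of Zhang's projection inequality (cf.~\cite{GZ}) to subspaces.

\begin{lemma}\label{lem:projection}
Let $K\in\Kn$ and $1\leq j\leq n-1$. Then
\begin{equation*}
 \V_j(Z_K)\leq(2\pi)^j\,\frac{\V_{n-j}(K)}{\vol(K)}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $g(y)=\vol(K\cap(K+y))$, and let $h$ be the support function of $Z_K$. By the Brunn--Minkowski theorem $g$ is log-concave. Integration over the chords of $K$ parallel to $y\ne0$ shows that $t\mapsto g(ty)$ has right derivative $-\vol(K)h(y)$ at $t=0$. Thus $g(y)\leq\vol(K)\,e^{-h(y)}$.

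Let $E$ be a subspace of dimension $j$. Fubini's theorem and the Cauchy--Schwarz inequality give
\begin{equation*}
 \int_Eg(y)\dd y=\int_{K|E^\perp}\vol_j(K\cap(x+E))^2\dd x\geq\frac{\vol(K)^2}{\vol_{n-j}(K|E^\perp)}.
\end{equation*}
On $E$ the function $h$ is the gauge of the polar body $(Z_K|E)^\circ$, taken in $E$. So by the Blaschke--Santal\'o inequality and \eqref{eq:omega},
\begin{equation*}
 \int_Ee^{-h(y)}\dd y=j!\,\vol_j\big((Z_K|E)^\circ\big)\leq\frac{j!\,\omega_j^2}{\vol_j(Z_K|E)}\leq\frac{(2\pi)^j}{\vol_j(Z_K|E)}.
\end{equation*}
Hence $\vol_j(Z_K|E)\leq(2\pi)^j\,\vol_{n-j}(K|E^\perp)/\vol(K)$. We integrate over $E$ and note that the coefficient in \eqref{eq:kubota} is the same for $j$ and for $n-j$.
\end{proof}

The second lemma uses a constrained version of Petty's position of minimal surface area \cite{Petty}. The final step of its proof resembles the volume estimates for zonoids in \cite{Ball}.

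\begin{lemma}\label{lem:position}
Let $K\in\Kn$ and $1\leq j\leq n-1$. There is a symmetric matrix $T$ with all eigenvalues in $(0,1]$ such that
\begin{equation*}
 \left(\int|T\nu|\dd\sigma_K(\nu)\right)^j\leq j^j\,\det T\;\V_j(Z_K).
\end{equation*}
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_K$ and $m(T)=\int|T\nu|\dd\sigma$. Let $T$ be symmetric with eigenvalues $1\geq t_1\geq\dots\geq t_n>0$. As $\sigma$ is not concentrated on a great subsphere, $m(T)\geq\alpha t_1$ with a constant $\alpha>0$. Since $j<n$, this implies $m(T)^j/\det T\geq\alpha^j/t_n$. So $m(T)^j/\det T$ attains its minimum among these matrices. Let $T$ be a minimiser, and put
\begin{equation*}
 m=m(T),\qquad Q=T^2,\qquad M=\frac{j}{m}\int\frac{\nu\nu^\trans}{|T\nu|}\dd\sigma(\nu),\qquad N=Q^{-1}-M.
\end{equation*}
Observe that $M$ is positive semidefinite and $\tr(QM)=j$.

As a function of $Q$, the logarithm of $m(T)^j/\det T$ has gradient $-N/2$. If $Q'$ is symmetric with all eigenvalues at most $1$, then $Q+\varepsilon(Q'-Q)$ is admissible for small $\varepsilon>0$, and so $\tr(N(Q'-Q))\leq0$. The choices $Q'=Q-yy^\trans$, $y\in\R^n$, show that $N$ is positive semidefinite. The choice $Q'=I$ then shows $N(I-Q)=0$.

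Let $E$ be the image of $I-Q$, and let $r=\dim E$. The matrices $Q$, $N$ and $M$ leave $E$ and $E^\perp$ invariant. On $E$ we have $M=Q^{-1}$. On $E^\perp$ we have $Q=I$ and $M=I-N$, so the eigenvalues of $M$ on $E^\perp$ lie in $[0,1]$. Because of $\tr(QM)=j$ their sum is the integer $p=j-r\geq0$.

The $p$-th elementary symmetric function $e_p$ of numbers in $[0,1]$ with sum $p$ is at least $1$. Indeed, $e_p$ is concave along every line on which two of the numbers vary with constant sum, and so its minimum is attained at a $0/1$ vector. For the $j$-th elementary symmetric function of the eigenvalues of $M$ we conclude
\begin{equation}\label{eq:elementary}
 e_j(M)\geq\det(Q^{-1})=(\det T)^{-2}.
\end{equation}

On the other hand, the Cauchy--Binet formula gives
\begin{equation*}
 e_j(M)=\left(\frac jm\right)^j\frac{1}{j!}\int\!\cdots\!\int\frac{|\nu_1\wedge\dots\wedge\nu_j|^2}{|T\nu_1|\cdots|T\nu_j|}\dd\sigma(\nu_1)\cdots\dd\sigma(\nu_j).
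\end{equation*}
The product of any $j$ eigenvalues of $T$ is at least $\det T$. Therefore
\begin{equation}\label{eq:wedge}
 \det T\;|x_1\wedge\dots\wedge x_j|\leq|Tx_1\wedge\dots\wedge Tx_j|\leq|Tx_1|\cdots|Tx_j|
\end{equation}
for all $x_1,\dots,x_j\in\R^n$. By \eqref{eq:zonoid} we obtain $e_j(M)\leq(j/m)^j\,\V_j(Z_K)/\det T$, and with \eqref{eq:elementary} the lemma follows.
\end{proof}

For the lower bound we need a mean value formula of Thunder \cite{Thunder}, whose constant goes back to Schmidt \cite{Schmidt}; see also \cite{ShW}. Let $1\leq k\leq n-1$ and $H>0$. With respect to the invariant probability measure on the lattices of determinant $1$ in $\R^n$, the mean number of primitive sublattices of rank $k$ and determinant at most $H$ is $a(n,k)H^n$, where
\begin{equation}\label{eq:thunder}
 a(n,k)=\frac1n\binom nk\prod_{s=1}^k\frac{\omega_{n-k+s}}{\omega_s\,\zeta(n-k+s)}\;\prod_{s=2}^k\zeta(s).
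\end{equation}
It is known from these works that the formula yields lattices with very large minimal determinants. We only have to play them off against the intrinsic volumes of a ball.

\begin{proof}[Proof of Theorem \ref{thm:constant}]
We begin with the upper bound. For $k=i$ it follows from \eqref{eq:easy}. So let $j=n-i$, and let $T$ be as in Lemma \ref{lem:position}. The pair $T^{-1}K$, $T^{-1}\Lambda$ has the same successive minima as $K$, $\Lambda$. The dual lattice of $T^{-1}\Lambda$ is $T\Lambda^*$, and \eqref{eq:wedge} shows $\D_j(T\Lambda^*)\geq\det T\;\D_j(\Lambda^*)$. Proposition \ref{prop:flag} for this pair, \eqref{eq:transform} and Lemma \ref{lem:position} give
\begin{equation*}
 \lambda_{i+1}\cdots\lambda_n\,\det T\;\D_j(\Lambda^*)\leq\left(\int|T\nu|\dd\sigma_K(\nu)\right)^j\leq j^j\,\det T\;\V_j(Z_K).
\end{equation*}
With \eqref{eq:duality} and Lemma \ref{lem:projection} we arrive at
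\begin{equation*}
 q_i(K,\Lambda)=2^{-j}\,\lambda_{i+1}\cdots\lambda_n\,\D_j(\Lambda^*)\,\frac{\vol(K)}{\V_{n-j}(K)}\leq(\pi j)^j.
\end{equation*}

We turn to the lower bound. By Lemma \ref{lem:lift} it suffices to treat $n=2k$ and $i=k$. Since boxes show $c(n,i)\geq1$, we may also assume $k\geq8$. Put
\begin{equation*}
 R=\omega_{2k}^{-1/(2k)},\qquad H=\tfrac12\,\omega_k^{-1/2}.
\end{equation*}
Then $a(2k,1)R^{2k}=1/(2\zeta(2k))<1/2$. From \eqref{eq:thunder}, \eqref{eq:omega} and $\prod_{s\geq2}\zeta(s)<3$ we get
\begin{equation*}
 a(2k,k)\,H^{2k}\leq\frac{3}{2k}\,4^k\,\omega_k^k\,H^{2k}=\frac{3}{2k}<\frac12.
\end{equation*}
Hence there is a lattice $\Lambda$ of determinant $1$ with $\D_1(\Lambda)>R$ and $\D_k(\Lambda)>H$.

Let $K=B^{2k}$. All its successive minima exceed $R$, and $\V_k(K)=\binom{2k}{k}\omega_{2k}/\omega_k$. Using \eqref{eq:omega} twice more, we find
\begin{equation*}
 q_k(K,\Lambda)\geq\left(\frac R2\right)^k\frac{\omega_k\,H}{\binom{2k}{k}}\geq8^{-k}\,\frac{\omega_k}{\sqrt{\omega_{2k}}}\,H\geq8^{-k}H\geq\frac12\left(\frac{k}{8^4\cdot2\pi e}\right)^{k/4}.
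\end{equation*}
Finally, $8^4\cdot2\pi e<7\cdot10^4$ and $(10/7)^{k/4}>2$ for $k\geq8$.
\end{proof}

\section{Remarks}
We made no attempt to optimise the number $10^5$ in Theorem \ref{thm:constant}. Our results leave Conjecture \ref{conj:schnell} undecided for the individual pairs $(n,i)$ with $2\leq\min\{i,n-i\}\leq10^5$. By Lemma \ref{lem:lift}, a pair with $c(n,i)>1$ keeps this property when $i$ or $n-i$ is increased.

\begin{problem}
Determine the minimal pairs $(i,n-i)$ with $c(n,i)>1$. In particular, is $c(4,2)=1$?
\end{problem}

The proof of Theorem \ref{thm:hollow} works for every Lipschitz function vanishing outside $\inter(K)$. Hence it shows that the first Dirichlet eigenvalue of a convex body without interior lattice points is at least $\pi^2\,\D_1(\Lambda^*)^2$, and the cylinders \eqref{eq:cylinder} show that this is optimal, too. Dirichlet eigenfunctions have been applied to other extremal problems on tori by Yudin \cite{Yudin} and by Alon and Klartag \cite{AK}.

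The argument does not count lattice points. So the full analogue of the inequality of Bokowski, Hadwiger and Wills, which holds in the plane \cite{SW}, is established here only for bodies without interior lattice points.

\begin{problem}
Let $K\in\Kn$ and $\Lambda\in\Ln$. Does the inequality
\begin{equation*}
 \#(K\cap\Lambda)>\frac{\vol(K)}{\det\Lambda}-\frac12\,\frac{\sur(K)}{\D_{n-1}(\Lambda)}
\end{equation*}
always hold?
\end{problem}

\end{document}
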